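\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{definition}{Definition}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}
\newenvironment{pf}[1][Proof]{\par\textbf{#1.} }{\hfill\rule{0.5em}{0.5em}\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Gc}{\mathcal{G}}
\DeclareMathOperator{\Sign}{Sign}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\LARGE\bf The Critical Speed for Global Stabilization of a Drilling Pipe under Friction with a PI-Controller}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines when a PI controller can remove the stick-slip oscillations of a drilling pipe. The model is a damped wave equation coupled with a bit under discontinuous, velocity-weakening friction. Barreau, Gouaisbaut and Seuret proved its practical stability under an LMI condition. First, we prove practical stability for all positive gains, with a bound proportional to the gap between static and Coulomb friction. Then, under one inequality between bit inertia and internal damping, we obtain the exact critical speed in closed form. Above it, a PI controller achieves global exponential stability. At or below it, none achieves even local stability. The inequality holds for every undamped pipe and for the benchmark of these authors, and it cannot be dropped. For that benchmark the critical speed is $2.6$ rad/s.
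\end{abstract}

\section{Introduction}

The friction torque on a drill bit decreases as the bit speeds up. This negative damping can sustain stick-slip, a motion in which the bit alternately stops and overshoots. The usual remedy is a PI controller at the surface. It is therefore natural to ask at which reference speeds such a controller can succeed.

For the distributed model, PI regulation is well understood when the bit is linear. Exponential stability is proved in \cite{terrand} for an inhomogeneous pipe, and in \cite{chitour} for two dynamic boundary conditions with a small anti-damping. Apkarian and Noll \cite{apkarian} classify the unstable poles of the linearized pipe with a non-reflecting top. They also design locally stabilizing $H_\infty$ controllers from top and bottom measurements. Predictor-based control is another option \cite{bresch}.

Less is known with nonlinear friction. Ultimate bounds are derived in \cite{fridman,saldivar}, and energy decay under static velocity feedback is studied in \cite{vanspranghe}. The recent paper \cite{berger} proves well-posedness for monotone set-valued friction and uses funnel control to track an adjusted reference. The closest work is that of Barreau, Gouaisbaut and Seuret \cite{bgs}, whose model we adopt. Their Theorem~2 states that the PI loop is practically stable if a matrix inequality is feasible. The resulting bound is positive, and in their computations it hardly changes as the reference speed grows. They conclude from numerical tests that a PI controller does not weaken stick-slip.

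To our knowledge, the speeds at which a PI controller can stabilize this model globally have not been determined. Let $K$ and $I_P$ be the stiffness and inertia of the pipe, $\gamma_t$ its internal damping, $I_B$ the inertia of the bit and $T$ the friction torque. Our main result, Theorem~\ref{th:main}, assumes that the bit is not too light. It states that global exponential stabilization at the speed $\Omega_0$ is possible if and only if
\begin{equation}\label{eq:phys}
 -T'(\Omega_0)<\frac{\gamma_tI_P}{2}+\sqrt{K(I_P+I_B)-\frac{\gamma_t^2I_P^2}{12}} .
\end{equation}
The same inequality is necessary for local stabilization. In addition, Theorem~\ref{th:practical} removes the matrix inequality of \cite{bgs} for all pipes and all positive gains, and shows that the optimal bound vanishes at high speed.

Several ingredients are classical. Exponential weights for hyperbolic systems are described in \cite{bastin}, and tuning the top drive near the impedance of the pipe is established practice \cite{dwars}. Multiplying the loop equation by the derivative of the output is Popov's device for proving gradient-like behavior \cite{ylg,angeli}. Slow integral action is also standard, but its usual theory assumes an exponentially stable plant \cite{simpson}. Here the plant with frozen integrator may have several equilibria, some of them unstable.

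Sections~\ref{sec:model} and~\ref{sec:problem} present the model and the problem. Section~\ref{sec:practical} treats practical stability and Section~\ref{sec:global} global stability. Section~\ref{sec:critical} proves the matching instability result and the main theorem. Section~\ref{sec:example} returns to the example of \cite{bgs}.

\textbf{Notations:} $\|\cdot\|$ is the norm of $L^2=L^2(0,1)$ or of $L^2\times L^2$. The time argument is often omitted, so that $u(0)$ is a value at $x=0$. The letter $C$ denotes a positive constant that may change from line to line.

\section{Model Description}\label{sec:model}

\subsection{Coupled ODE/PDE model}

Let $\phi(x,t)$, $x\in[0,1]$, be the twist angle, $z_1$ the bit speed and $z_2$ the integrator state. For a reference $\Omega_0>0$, the closed loop of \cite{bgs} is
\begin{equation}\label{eq:plant}
\left\{\begin{array}{l}
\phi_{tt}=c^2\phi_{xx}-\gamma_t\phi_t,\\
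\phi_x(0)=\tilde g\,\phi_t(0)+k_p(\phi_t(0)-\Omega_0)+k_iz_2,\qquad \dot z_2=\phi_t(0)-\Omega_0,\\
\phi_t(1)=z_1,\qquad I_B\dot z_1\in-K\phi_x(1)-T(z_1),
\end{array}\right.
\end{equation}
where $K,I_P,I_B>0$, $c=\sqrt{K/I_P}$, $\gamma_t\ge0$ and $\tilde g>0$. The torque is
\[
T(\theta)=c_b\theta+T_{nl}(\theta),\qquad
T_{nl}(\theta)=\big(T_{min}+(T_{max}-T_{min})e^{-\gamma_b|\theta|}\big)\Sign(\theta),
\]
with $c_b\ge0$, $\gamma_b>0$, $T_{max}>T_{min}\ge0$ and $\Sign(0)=[-1,1]$.

The state $X=(\phi_x,\phi_t,z_1,z_2)$ lies in $\Hc=L^2\times L^2\times\R^2$, with $\|X\|_\Hc^2=c^2\|\phi_x\|^2+\|\phi_t\|^2+z_1^2+z_2^2$. For $k_i\neq0$ there is one equilibrium $X_\infty$, given by $\phi_t=z_1=\Omega_0$ and
\[
\phi_x^\infty(x)=\frac{\gamma_t\Omega_0}{c^2}(x-1)-\frac{T(\Omega_0)}K,\qquad z_2^\infty=\frac{\phi_x^\infty(0)-\tilde g\Omega_0}{k_i}.
\]

\subsection{Normalized error model}

Take $ct$ as the new time and set
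\[
u=\frac{\phi_t-\Omega_0}c,\quad \sigma=\phi_x-\phi_x^\infty,\quad v=\frac{z_1-\Omega_0}c,\quad \eta=k_i(z_2-z_2^\infty),
\]
\[
m=\frac{I_B}{I_P},\quad \gamma=\frac{\gamma_t}c,\quad b=\frac{c\,c_b}K,\quad \kappa=c(\tilde g+k_p),\quad k=k_i .
\]
Then \eqref{eq:plant} becomes the linear system
\begin{equation}\label{eq:sys}
\left\{\begin{array}{ll}
u_t=\sigma_x-\gamma u, & \sigma_t=u_x,\\
\sigma(0)=\kappa u(0)+\eta,\quad & \dot\eta=k\,u(0),\\
u(1)=v, & m\dot v=-\sigma(1)-bv-p,
\end{array}\right.
\end{equation}
in feedback with
\begin{equation}\label{eq:f}
p\in f(v)=\big(T_{nl}(\Omega_0+cv)-T_{nl}(\Omega_0)\big)/K .
\end{equation}
Write $\xi=(u,\sigma,v,\eta)$ and $|\xi|^2=\|u\|^2+\|\sigma\|^2+v^2+\eta^2$. The quantities $|\xi|$ and $\|X-X_\infty\|_\Hc$ are equivalent, with constants depending only on $c$ and $k$.

The bit is at rest when $v=-v_s$, where $v_s=\Omega_0/c$. On $(-v_s,\infty)$ the map $f$ is smooth, convex and decreasing, and $f(0)=0$. Put $F=2T_{max}/K$, $D=(T_{max}-T_{min})/K$ and $f_s=\max f(-v_s)\in[0,D]$. Every $p\in f(v)$ satisfies
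\begin{equation}\label{eq:fprop}
|p|\le F,\qquad p\le f_s,\qquad\text{and, if } v>-v_s,\quad |p-f_s|\le D,\quad |p|\le\frac D{v_s}|v| .
\end{equation}
The last inequality follows from convexity. The normalized anti-damping at the operating point is
\[
a=-b-f'(0)=-c\,T'(\Omega_0)/K .
\]

\section{Problem Statement}\label{sec:problem}

We call the gains \emph{admissible} if $k>0$ and $\kappa\ne-1$. For $\kappa=-1$ the boundary condition does not determine the wave entering the pipe. Negative $k$ is discussed in Remark~\ref{rem:neg}. Let $\mathcal D$ be the dense subspace of states with $u,\sigma\in H^1$, $\sigma(0)=\kappa u(0)+\eta$ and $u(1)=v$.

\begin{lemma}\label{lem:wp}
Let $\kappa\neq-1$. Each initial state in $\mathcal D$ gives a unique \emph{strong} solution of \eqref{eq:sys}--\eqref{eq:f}: it is locally Lipschitz on $[0,\infty)$, stays in $\mathcal D$ and satisfies the equations almost everywhere. Two solutions satisfy
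\begin{equation}\label{eq:lip}
|\xi_1(t)-\xi_2(t)|\le Ce^{Ct}|\xi_1(0)-\xi_2(0)|,
\end{equation}
so the flow extends continuously to $\Hc$. The same holds if $f$ is replaced by a globally Lipschitz function.
\end{lemma}

The proof is in Appendix~\ref{app:wp}. By \eqref{eq:lip}, it suffices to prove stability estimates for strong solutions.

\begin{definition}
The equilibrium is \textbf{globally exponentially stable} (GES) if there are $C,\mu>0$ such that $|\xi(t)|\le Ce^{-\mu t}|\xi(0)|$ for all solutions. It is \textbf{locally exponentially stable} if this holds for small $|\xi(0)|$.
\end{definition}

\begin{definition}
The \textbf{optimal practical bound} is
\[
X_{opt}=\sup_{R>0}\ \limsup_{t\to\infty}\ \sup_{\|X(0)-X_\infty\|_\Hc<R}\|X(t)-X_\infty\|_\Hc .
\]
\end{definition}

This is the least ultimate bound that is uniform on bounded sets of initial states. If it is finite, the system is practically stable in the sense of \cite{bgs}, with $X_{bound}=X_{opt}$. The problem is to estimate $X_{opt}$ and to decide when some gains make it zero.

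\section{Practical Stability for All Positive Gains}\label{sec:practical}

\begin{theo}\label{th:practical}
Let $\kappa>0$ and $k>0$. There is a constant $C_0$, independent of $\Omega_0$, $T_{min}$, $T_{max}$ and $\gamma_b$, such that:
\begin{enumerate}
\item the linear system \eqref{eq:sys} with $p=0$ is exponentially stable;
\item $X_{opt}\le C_0(T_{max}-T_{min})$ for every $\Omega_0>0$;
\item the equilibrium is GES if $\Omega_0\ge C_0(T_{max}-T_{min})$.
\end{enumerate}
\end{theo}

\begin{remark}
The first item is in line with \cite{terrand,chitour}. The linear dependence in the second is optimal. Indeed, multiplying $\Omega_0$, $T_{min}$, $T_{max}$ and $1/\gamma_b$ by a common factor multiplies $X_{opt}$ by that factor, and Theorem~\ref{th:unstable} gives cases with $X_{opt}>0$.
\end{remark}

\subsection{Choice of a Lyapunov functional}

Suppose that $y=(y_1,y_2)$ satisfies
\begin{equation}\label{eq:y}
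\partial_ty_1=\partial_xy_2-\gamma y_1+d_1,\qquad \partial_ty_2=\partial_xy_1+d_2,\qquad y_2(0)=\kappa y_1(0).
\end{equation}
Let $\ell=\gamma+2$ and $N(y)=-\int_0^1e^{-\ell x}y_1y_2\,dx$. Integration by parts and Young's inequality give
\begin{align}
\dot N&=-\tfrac12\big[e^{-\ell x}|y|^2\big]_0^1-\int_0^1e^{-\ell x}\Big(\tfrac\ell2|y|^2-\gamma y_1y_2+d_1y_2+d_2y_1\Big)dx\nonumber\\
&\le\tfrac12(1+\kappa^2)y_1(0)^2+\tfrac12\|d\|^2-\tfrac12e^{-\ell}\big(\|y\|^2+|y(1)|^2\big).\label{eq:N}
\end{align}
For a cut-off $v_0\in(0,\infty]$, define
\[
E=\tfrac12\Big(\|u\|^2+\|\sigma\|^2+mv^2+\frac{\eta^2}k\Big),\qquad
V=E+\eps_1N(u,\sigma-\eta)+\eps_2\,m\,\eta\max(v,-v_0).
\]
The cut-off will keep the jump of the friction law out of the estimates.

\begin{lemma}\label{lem:V}
Let $\kappa,\bar k>0$. There are $\eps_1,\eps_2,\eps_3,C>0$, depending only on $m,\gamma,b,\kappa,\bar k$, with the following property. For $0<k\le\bar k$ we have $E/2\le V\le2E$, and along strong solutions of \eqref{eq:sys} with any input $p$, almost everywhere,
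\begin{equation}\label{eq:V}
\dot V\le\begin{cases}-\eps_3\big(|\xi|^2+u(0)^2\big)+Cp^2&\text{if }v>-v_0,\\ -\eps_3v^2-vp&\text{if }v\le-v_0.\end{cases}
\end{equation}
\end{lemma}

\begin{pf}
The two cross terms in $V$ are bounded by $C(\eps_1+\eps_2)E$, which gives the first claim for small $\eps_1,\eps_2$. Next,
\[
\dot E=-\kappa u(0)^2-\gamma\|u\|^2-bv^2-vp .
\]
The pair $(u,\sigma-\eta)$ solves \eqref{eq:y} with $d=(0,-ku(0))$. Set
\[
Q=\|u\|^2+\|\sigma-\eta\|^2+v^2+u(0)^2+(\sigma(1)-\eta)^2 .
\]
By \eqref{eq:N}, for small $\eps_1$ there is $\eps_4>0$ such that $\dot E+\eps_1\dot N\le-\eps_4Q-vp$. Moreover,
\begin{align*}
\frac d{dt}\big(m\eta\max(v,-v_0)\big)&=mk\,u(0)\max(v,-v_0)-\mathbf 1_{v>-v_0}\,\eta\big(\eta+(\sigma(1)-\eta)+bv+p\big)\\
&\le CQ+\mathbf 1_{v>-v_0}\big(p^2-\eta^2/2\big).
\end{align*}
Choose $\eps_2$ with $C\eps_2\le\eps_4/2$. This proves the second case of \eqref{eq:V}. For the first, use also $-vp\le\eps_4v^2/4+p^2/\eps_4$ and $|\xi|^2+u(0)^2\le3(Q+\eta^2)$.
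\end{pf}

\subsection{Proof of practical stability}

With $v_0=\infty$, Lemma~\ref{lem:V} gives, for fixed $\kappa,k>0$ and some $\mu>0$,
\begin{equation}\label{eq:iss}
|\xi(t)|\le Ce^{-\mu t}|\xi(0)|+C\sup|p| .
\end{equation}

\begin{lemma}\label{lem:ges}
Let $\kappa,k>0$. If the equilibrium is locally exponentially stable and $X_{opt}=0$, then it is GES.
\end{lemma}

\begin{pf}
For $t_1$ large enough, every solution satisfies $|\xi(t_1)|\le|\xi(0)|/2$. This follows from local stability when $|\xi(0)|$ is small, from \eqref{eq:iss} when $|\xi(0)|\ge4CF$, and from $X_{opt}=0$ in between. Iterate, and use \eqref{eq:lip} between multiples of $t_1$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{th:practical}]
The first item is \eqref{eq:iss}. For the other two, take $v_0=v_s$.

The shifted state $\xi+(0,f_s,0,f_s)$ solves \eqref{eq:sys} with input $p-f_s$. By \eqref{eq:fprop}, $|p-f_s|\le D$ when $v>-v_s$, and $v(p-f_s)\ge0$ otherwise. Evaluated at the shifted state, $V$ therefore satisfies
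\[
\dot V\le\max\big(-V/C+CD^2,\ -\eps_3v_s^2\big).
\]
Each sublevel set above $C^2D^2$ is invariant and is reached in a time bounded in terms of the initial value of $V$. Since $0\le f_s\le D$, the second item follows.

Now evaluate $V$ at $\xi$ itself. We have $p^2\le(D/v_s)^2v^2$ when $v>-v_s$, and $-vp\le D|v|\le(D/v_s)v^2$ otherwise. If $D/v_s$ is small enough, then $\dot V\le-\frac{\eps_3}2\min(|\xi|^2,v_s^2)$. This gives local exponential stability and $X_{opt}=0$, so Lemma~\ref{lem:ges} applies.
\end{pf}

\section{Global Exponential Stability with a Slow Integrator}\label{sec:global}

Let $\kappa>0$. For $s\in\mathbb C$, solve
\begin{equation}\label{eq:imp}
\hat u'=s\hat\sigma,\qquad\hat\sigma'=(s+\gamma)\hat u,\qquad\hat u(0)=1,\quad\hat\sigma(0)=\kappa,
\end{equation}
and put $Z(s)=\hat\sigma(1)/\hat u(1)$. This is the impedance of the pipe seen from the bit when the integrator is frozen. For imaginary $s$, the derivative of $\re(\hat\sigma\overline{\hat u})$ is $\gamma|\hat u|^2$. Hence $\re(\hat\sigma\overline{\hat u})\ge\kappa$ on $[0,1]$, and $Z$ has no pole on the imaginary axis.

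\begin{theo}\label{th:global}
Assume that $\kappa>0$, $a<\kappa+\gamma$ and
\begin{equation}\label{eq:nu}
\nu:=m+\inf_{\omega\ne0}\frac{\im Z(i\omega)}\omega>0 .
\end{equation}
Then there is $k_0>0$ such that the equilibrium is GES for all $k\in(0,k_0]$.
\end{theo}

\begin{remark}
The hypotheses involve the friction only through its slope at $\Omega_0$. It may be arbitrarily steep at lower speeds. The idea is that \eqref{eq:nu} keeps the pipe near a steady rotation most of the time. As long as that rotation is too slow, the integrator raises the torque. The bit must then reach the stable slipping branch, which it never leaves.
\end{remark}

\subsection{Verification of the frequency condition}

\begin{lemma}\label{lem:freq}
If $\kappa\ge1$, then $\nu\ge1+m-\gamma^2/12-(\kappa+\gamma/2)^2$.
\end{lemma}

\begin{pf}
Take $s=i\omega$ in \eqref{eq:imp} and write $\hat\sigma/\hat u=R+iY$. Then $R>0$, $R(0)=\kappa$, $Y(0)=0$, and
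\[
R'=\gamma+2\omega RY,\qquad Y'=\omega(1-R^2+Y^2).
\]
Let $S=(1+R^2+Y^2)/(2R)$. The terms in $\omega$ cancel in its derivative, leaving $S'=\gamma(1-S/R)$. Put $\varrho=S+\sqrt{S^2-1}$. Since $S\ge(R+1/R)/2$, we have $R\le\varrho$. Wherever $\varrho>1$,
\[
\varrho'=\frac{\varrho S'}{\sqrt{S^2-1}}\le\frac{\gamma(\varrho-S)}{\sqrt{S^2-1}}=\gamma .
\]
As $\kappa\ge1$, we have $\varrho(0)=\kappa$. Integrating from $0$, or from the last point where $\varrho=1$, gives $R(x)\le\varrho(x)\le\kappa+\gamma x$. Therefore
\[
\frac{Y(1)}\omega\ge1-\int_0^1(\kappa+\gamma x)^2dx=1-\frac{\gamma^2}{12}-\Big(\kappa+\frac\gamma2\Big)^2 .
\]
\end{pf}

\subsection{Proof of global stability}

\begin{pf}[Proof of Theorem~\ref{th:global}]
Throughout, $k\le1$. Constants may depend on the plant, on $\Omega_0$ and on $\kappa$. They do not depend on the solution, and they depend on $k$ only when this is indicated.

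\emph{Step 1: An absorbing ball independent of $k$.}
Use Lemma~\ref{lem:V} with $\bar k=1$ and $v_0=\infty$. Since $V\le C|\xi|^2/k$ and $|p|\le F$, we get $\dot V\le-kV/C+C$. Eventually $V\le C/k$, and then $\eta^2\le4kV\le C$.

The quadratic form $V_1=V-\eta^2/(2k)$ does not depend on $k$. Comparing it with $E$ for $k=1$ gives $|\xi|^2/C-\eta^2\le V_1\le C|\xi|^2$. Once $\eta^2\le C$,
\[
\dot V_1=\dot V-\eta u(0)\le-\eps_3|\xi|^2+C\le-V_1/C+C .
\]
Hence there is $R_0$, independent of $k$, such that
\begin{equation}\label{eq:ball}
|\xi(t)|\le R_0\quad\text{for }t\ge t_a,
\end{equation}
where $t_a$ depends only on $k$ and on a bound for $|\xi(0)|$.

\emph{Step 2: A dissipation inequality.}
We measure the distance to a steady rotation by
\[
y=\big(u-v,\ \sigma-\eta-(\kappa+\gamma x)v\big),\qquad r=\eta+(\kappa+\gamma+b)v+p,\qquad \Phi=r^2+\|y\|^2+y_1(0)^2 .
\]
Then $y$ solves \eqref{eq:y} with $y_1(1)=0$ and $d=-\dot v\,(1,\kappa+\gamma x)-\dot\eta\,(0,1)$. Also,
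\begin{equation}\label{eq:red}
m\dot v+y_2(1)=-r,\qquad\dot\eta=k\big(v+y_1(0)\big).
\end{equation}
Let $I=[t_1,t_2]$ and let $y^0$ be the value of $y$ at time $t_1$. We have $\frac d{dt}\frac12\|y\|^2\le-\kappa y_1(0)^2+\|y\|\|d\|$. Adding a small multiple of \eqref{eq:N} and integrating gives
\begin{equation}\label{eq:L2}
\int_I\big(\|y\|^2+y_1(0)^2+y_2(1)^2\big)\le C\Big(\|y^0\|^2+\int_I\|d\|^2\Big).
\end{equation}
By density, this linear estimate holds for all square integrable data $y^0$ and $d$.

Split $y=y^{\rm a}+y^{\rm b}$, where $y^{\rm a}$ starts from zero at $t_1$ and is driven by the $\dot v$ part of $d$ alone. The map $\dot v\mapsto y_2^{\rm a}(1)$ is causal and time invariant, and it is bounded on $L^2$ by \eqref{eq:L2}. Its transfer function is $(Z(s)-\kappa-\gamma)/s$. Indeed, with zero initial data, the Laplace transform of $y^{\rm a}+v\,(1,\kappa+\gamma x)$ is a multiple of the solution of \eqref{eq:imp}. At $s=i\omega$ this transfer function has real part $\im Z(i\omega)/\omega$. Extend $\dot v$ by zero outside $I$. Plancherel's theorem and \eqref{eq:nu} yield
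\[
\int_I\dot v\,\big(m\dot v+y_2^{\rm a}(1)\big)\ge\nu\int_I\dot v^2 .
\]
Let $J=\|y^0\|^2+\int_I\dot\eta^2$. By \eqref{eq:L2}, $\int_Iy_2^{\rm b}(1)^2\le CJ$. So \eqref{eq:red} gives $\int_Ir\dot v\le-\frac\nu2\int_I\dot v^2+CJ$. Equations \eqref{eq:red} and \eqref{eq:L2} also give $\int_I\Phi\le C(J+\int_I\dot v^2)$. Thus, for some $\eps_5>0$,
\begin{equation}\label{eq:diss}
\int_Ir\dot v+\eps_5\int_I\Phi\le C\Big(\|y^0\|^2+\int_I\dot\eta^2\Big).
\end{equation}
No property of the input $p$ was used in this step.

\emph{Step 3: An auxiliary system.}
Let $\psi(v)=(\kappa+\gamma+b)v+f(v)$, so that $r\in\eta+\psi(v)$. We have $\psi'(0)=\kappa+\gamma-a>0$. By convexity, there are $\delta\in(0,v_s/4)$ and $\rho>0$ such that
\[
\rho\le\psi'\le\kappa+\gamma+b\quad\text{on }[-4\delta,\infty).
\]
The \emph{auxiliary system} is obtained by replacing $f$ on $(-\infty,-4\delta]$ by its tangent at $-4\delta$. Denote the corresponding function $\psi$ by $\bar\psi$, and put $h=h(\eta)=\bar\psi^{-1}(-\eta)$. The function $h$ is decreasing and $1/\rho$-Lipschitz, and $h(0)=0$.

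Along an auxiliary solution, $r=\bar\psi(v)-\bar\psi(h)$, so $|v-h|\le|r|/\rho$. The quantity
\[
\Gamma=\int_h^v\big(\bar\psi(\theta)+\eta\big)\,d\theta
\]
is comparable to $(v-h)^2$, and $\dot\Gamma=r\dot v+(v-h)\dot\eta$. Let $e_0^2=r(t_1)^2+\|y^0\|^2$. From \eqref{eq:diss} and Young's inequality,
\begin{equation}\label{eq:fast}
(v-h)^2(t_2)+\int_I\Phi\le C\Big(e_0^2+\int_I\dot\eta^2\Big).
\end{equation}
Next, $\dot\eta=k(h+e)$, where $e=v-h+y_1(0)$ satisfies $e^2\le C\Phi$. The function $H(\eta)=-\int_0^\eta h$ lies in $[0,\eta^2/(2\rho)]$, and $\dot\eta^2+k\dot H=ke\dot\eta$. Hence
\begin{equation}\label{eq:slow}
\int_I\dot\eta^2\le\frac k\rho\,\eta(t_1)^2+Ck^2\int_I\Phi .
\end{equation}
For small $k$, \eqref{eq:fast} and \eqref{eq:slow} combine into
\begin{equation}\label{eq:aux}
(v-h)^2(t_2)+\int_I\Phi\le C_1\big(e_0^2+k\,\eta(t_1)^2\big)\qquad\text{for all }t_2\ge t_1 .
\end{equation}

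Since $h=\dot\eta/k-e$ and $|\eta|\le C|h|$, we have $|\xi|^2\le C(\Phi+\dot\eta^2/k^2)$. So \eqref{eq:slow} and \eqref{eq:aux} give $\int_0^\infty|\xi|^2\le C_k|\xi(0)|^2$, where $C_k$ denotes constants depending on $k$. We now use Datko's argument \cite{datko}. By \eqref{eq:lip}, $|\xi(t)|^2\le C_k\int_{t-1}^t|\xi|^2$ for $t\ge1$, and so $|\xi(t)|\le C_k|\xi(t')|$ whenever $t'\le t$. Integrating the square in $t'$ gives $t|\xi(t)|^2\le C_k|\xi(0)|^2$. The norm is therefore halved in a fixed time, and the auxiliary system is GES.

Small auxiliary solutions stay in $\{v\ge-4\delta\}$, where the two systems coincide. Hence the true system is locally exponentially stable.

\emph{Step 4: Capture by the slipping branch.}
Fix $\eps\in(0,\delta/2]$ with $C_1\eps^2\le\delta^2/2$, and take $k$ so small that $C_1kR_0^2\le\delta^2/2$. Suppose that a true solution satisfies, at some time $t_1\ge t_a$,
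\begin{equation}\label{eq:entry}
\Phi(t_1)\le\eps^2,\qquad v(t_1)\ge-\delta .
\end{equation}
Consider the auxiliary solution starting from $\xi(t_1)$. By \eqref{eq:aux}, $|v-h|\le\delta$ for all $t\ge t_1$, and $\int_{t_1}^\infty\Phi\le\delta^2$. In particular $h\ge-2\delta$ at $t_1$, which means that $\eta(t_1)\le\eta_1:=-\bar\psi(-2\delta)$. Whenever $\eta>\eta_1$,
\[
\dot\eta\le k(e-2\delta)\le\frac{ke^2}{8\delta}.
\]
For small $k$ it follows that $\eta\le\eta_1+Ck\delta\le\eta_1+\rho\delta$ for all $t\ge t_1$. Then $h\ge-3\delta$ and $v\ge-4\delta$. By uniqueness, the auxiliary solution is the true solution for all $t\ge t_1$.

\emph{Step 5: Every solution is captured.}
Consider a true solution on $I=[t_a,t_a+6R_0/(k\delta)]$, and let $\Psi(v)=\int_0^v\psi$. Since $\dot v=0$ almost everywhere on $\{v=-v_s\}$, we have almost everywhere
\[
r\dot v=\frac d{dt}\big(\Psi(v)+\eta v\big)-v\dot\eta .
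\]
By \eqref{eq:ball} and \eqref{eq:red}, $|\dot\eta|\le k(R_0+\sqrt\Phi)$. Thus \eqref{eq:diss} gives $\int_I\Phi\le C+Ck\int_I(1+\Phi)$. As $k|I|$ is constant, $\int_I\Phi\le C$ for small $k$.

Suppose that \eqref{eq:entry} fails throughout $I$. Where $\Phi\le\eps^2$, we have $v<-\delta$, so $\dot\eta\le-k\delta/2$. Where $\Phi>\eps^2$, we have $R_0+\sqrt\Phi+\delta/2\le C\Phi$, because $\eps$ is fixed. In both cases $\dot\eta\le-k\delta/2+Ck\Phi$. Integration over $I$ gives $-2R_0\le-3R_0+Ck$, which is false for small $k$.

So \eqref{eq:entry} holds at some $t_1\in I$. By Steps 3 and 4, the solution decays exponentially from then on, starting in the ball of radius $R_0$. Hence $X_{opt}=0$, and Lemma~\ref{lem:ges} concludes.
\end{pf}

\section{The Critical Speed}\label{sec:critical}

Assume in this section that $\gamma^2\le3(1+m)$. Define
\[
A_*=\sqrt{1+m-\frac{\gamma^2}{12}}\ \ge\frac\gamma2,\qquad \kappa_*=A_*-\frac\gamma2,\qquad a_*=A_*+\frac\gamma2,\qquad
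\Omega_*=\frac1{\gamma_b}\ln\frac{\gamma_b(T_{max}-T_{min})}{c_b+Ka_*/c}.
\]
The conditions $a<a_*$, $\Omega_0>\Omega_*$ and \eqref{eq:phys} are the same.

\subsection{Instability at low speed}

\begin{theo}\label{th:unstable}
If $\Omega_0\le\Omega_*$, then for all admissible gains the equilibrium is Lyapunov unstable and $X_{opt}>0$. If $\Omega_0<\Omega_*$, then moreover $\inf_{\kappa,k>0}X_{opt}>0$.
\end{theo}

The linearization is \eqref{eq:sys} with $bv+p=-av$. Put
\[
\lambda^2=s^2+\gamma s,\qquad P=\kappa s+k,\qquad B=ms^2-as,\qquad w(x)=\cosh\lambda x+P\,\frac{\sinh\lambda x}\lambda .
\]
Then $e^{st}(sw,w',sw(1),k)$ solves the linearization exactly when $s$ is a zero of the entire function
\[
\Delta(s)=w'(1)+Bw(1)=(P+B)\cosh\lambda+(\lambda^2+PB)\frac{\sinh\lambda}\lambda .
\]
The functions $\Delta$ and $w(1)$ have no common zero, since $w(1)=w'(1)=0$ would force $w\equiv0$. The transfer function from a torque added to $m\dot v$ to the output $v$ is $\Gc(s)=sw(1)/\Delta(s)$. We also have
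\begin{equation}\label{eq:exp}
2\lambda\Delta=(\lambda+P)(\lambda+B)e^\lambda-(\lambda-P)(\lambda-B)e^{-\lambda}.
\end{equation}
For large $|s|$ we use the branch $\lambda=s\sqrt{1+\gamma/s}=s+\gamma/2+O(1/|s|)$. If $\kappa>-1$, then \eqref{eq:exp} shows that $\Delta(s)>0$ for large real $s$.

The first lemma is a version of the classical sign rule for the coefficients of a stable polynomial. It is proved in Appendix~\ref{app:sign}. The second passes from the linearization to the nonlinear system.

\begin{lemma}\label{lem:sign}
Let $k\neq0$ and $\alpha\in\R$. If $\Delta(\alpha)\ne0$ and $\Delta$ has no zero with $\re s>\alpha$, then $\Delta'(\alpha)/\Delta(\alpha)\ge0$ and $\Delta''(\alpha)/\Delta(\alpha)\ge0$.
\end{lemma}

\begin{lemma}\label{lem:inst}
Let $k\neq0$, $\kappa\ne-1$ and $\Delta(s_0)=0$ with $\re s_0>0$. Then there is $\alpha\in(0,\re s_0)$ such that $M=\sup_{\re s=\alpha}|\Gc(s)|$ is finite. The equilibrium is Lyapunov unstable and, for any such $\alpha$,
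\[
X_{opt}\ge c\,\delta_M,\qquad\text{where }\delta_M=\min\Big(\frac{v_s}2,\frac1{ML}\Big),\quad L=\sup_{v>-v_s}f''(v).
\]
\end{lemma}

\begin{pf}
On a vertical line $w(1)$ is bounded, and \eqref{eq:exp} gives
\[
2\lambda e^{-\lambda}\Delta=ms^3\big(1+\kappa+(1-\kappa)e^{-2s-\gamma}+O(1/|s|)\big).
\]
So $M<\infty$ if the line contains no zero of $\Delta$ and $|1+\kappa|\ne|1-\kappa|e^{-2\alpha-\gamma}$. This excludes only countably many $\alpha$.

For each $\eps>0$ the linearization has a real solution whose $v$-component is $v_l=\eps\re e^{s_0t}$ and whose initial state is $O(\eps)$. Start the nonlinear system from the same state, and suppose that $|v|\le\delta_M$ for all $t\ge0$. The remainder $n=f(v)-f'(0)v$ satisfies $|n|\le Lv^2/2\le|v|/(2M)$. The Laplace transforms obey $\hat v-\hat v_l=-\Gc\hat n$ for large $\re s$, and hence on $\re s>0$ by meromorphic continuation.

On the line $\re s=\alpha$, $\hat v$ is the Fourier transform of $e^{-\alpha t}v\mathbf 1_{t>0}$, and $\hat v_l$ is that of $-e^{-\alpha t}v_l\mathbf 1_{t<0}$. They are orthogonal. In the $L^2$ norm of that line,
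\[
\|\hat v\|\le\|\hat v-\hat v_l\|\le M\|\hat n\|\le\tfrac12\|\hat v\| .
\]
Thus $v\equiv0$, contrary to $v(0)=\eps$. So $|v|$ exceeds $\delta_M$ at some time, which proves instability. By \eqref{eq:lip}, that time tends to infinity as $\eps\to0$. Hence $X_{opt}\ge c\,\delta_M$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{th:unstable}]
\emph{Existence of an unstable zero.}
Write $\Delta=\sum_j\Delta_js^j$. We have
\begin{align*}
P+B&=k+(\kappa-a)s+ms^2,&\cosh\lambda&=1+\tfrac\gamma2s+\big(\tfrac12+\tfrac{\gamma^2}{24}\big)s^2+O(s^3),\\
\lambda^2+PB&=(\gamma-ka)s+(1+km-\kappa a)s^2+\kappa ms^3,&\tfrac{\sinh\lambda}\lambda&=1+\tfrac\gamma6s+\big(\tfrac16+\tfrac{\gamma^2}{120}\big)s^2+O(s^3).
\end{align*}
With $A=a-\gamma/2$ and $\zeta=\frac12+\frac{\gamma(4A-\gamma)}{24}$, this gives
\begin{equation}\label{eq:coef}
\Delta_0=k,\qquad\Delta_1=\kappa+\tfrac\gamma2-(1+k)A,\qquad\Delta_2=A_*^2-A\big(\kappa+\tfrac\gamma2\big)+k(A_*^2-\zeta).
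\end{equation}
The proportional gain cancels in the combination
\begin{equation}\label{eq:key}
\Delta_2+A\Delta_1=(1+k)(A_*^2-A^2)-k\zeta .
\end{equation}
If $a\ge a_*$, then $A\ge A_*>0$ and $\zeta\ge1/2$. So \eqref{eq:key} is negative, and $\Delta_1<0$ or $\Delta_2<0$. By Lemma~\ref{lem:sign} with $\alpha=0$, $\Delta$ has a zero with positive real part. Lemma~\ref{lem:inst} proves the first claim.

\emph{Uniformity in the gains.}
Let $a>a_*$, and suppose that $X_{opt}\to0$ along a sequence of gains $\kappa,k>0$. Along a subsequence, $(1,\kappa,k)/(1+\kappa+k)$ converges. Both $\Delta$ and $w(1)$ are affine in $(\kappa,k)$. After division by $1+\kappa+k$, they therefore converge locally uniformly in $s$. Let $\Delta^\infty$ be the limit of the first.

By \eqref{eq:key}, $\Delta_2^\infty+A\Delta_1^\infty<0$ unless the limit triple is $(0,1,0)$. In that case $\Delta^\infty_2=-A<0$. We can thus fix a small $\alpha>0$ such that the first or second derivative of $\Delta^\infty$ is negative at $\alpha$, and $\Delta^\infty$ has no zero on $\re s=\alpha$. On each bounded part of this line, $\Gc$ is eventually bounded uniformly along the subsequence.

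For the rest of the line, write
\[
\frac1{\Gc}=ms-a+\frac\lambda s\,\frac{1+\vartheta e^{-2\lambda}}{1-\vartheta e^{-2\lambda}},\qquad\vartheta=\frac{P-\lambda}{P+\lambda}.
\]
Both $P$ and $\lambda$ lie in the same closed quadrant as $s$, so $|\vartheta|\le1$. For large $|s|$ we have $\re\lambda\ge\alpha/2$, and the last term is at most $2\coth(\alpha/2)$ in modulus. Hence $|\Gc|\le1$ outside a bounded part of the line that does not depend on the gains.

So $M$ is eventually bounded, and in particular $\Delta$ has no zero on the line. If $\Delta$ had no zero to the right of the line, then $\Delta(\alpha)>0$, and the negative derivative would contradict Lemma~\ref{lem:sign}. Lemma~\ref{lem:inst} now bounds $X_{opt}$ away from zero, a contradiction.
\end{pf}

\begin{remark}\label{rem:neg}
Lemma~\ref{lem:inst} also applies to $k<0$. If $\kappa>-1$, then $\Delta(0)<0$ gives a positive real zero. Suppose that $\kappa<-1$, $\gamma\le2$ and $a\ge a_*$, and put $q=-\kappa-\gamma/2>0$. If $\Delta_1\le0$, then $|k|\le1+q/A$, and so $\Delta_2>A_*^2+Aq-(1+q/A)A_*^2\ge0$. Lemma~\ref{lem:sign} again gives an unstable zero. For $\gamma\le2$, the first claim of Theorem~\ref{th:unstable} thus covers all real gains with $k\ne0$ and $\kappa\ne-1$.
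\end{remark}

\subsection{A necessary and sufficient condition}

\begin{theo}\label{th:main}
Assume that
\begin{equation}\label{eq:heavy}
m>\gamma+\gamma^2/3 .
\end{equation}
For every $\Omega_0>0$, the following are equivalent:
\begin{enumerate}
\item some admissible gains make the equilibrium of \eqref{eq:plant} GES;
\item some admissible gains give $X_{opt}=0$;
\item some admissible gains make the equilibrium Lyapunov stable;
\item $\Omega_0>\Omega_*$.
\end{enumerate}
In that case, every $\kappa\in[1,\kappa_*)$ with $\kappa>a-\gamma$ gives GES for all small enough $k>0$.
\end{theo}

\begin{pf}
Condition \eqref{eq:heavy} implies $\gamma^2\le3(1+m)$ and $\kappa_*>1$. The first statement implies the second and the third. Each of these implies the fourth, by Theorem~\ref{th:unstable}. If the fourth holds, then $a-\gamma<\kappa_*$, so a gain $\kappa$ as described exists. For it, Lemma~\ref{lem:freq} gives $\nu\ge A_*^2-(\kappa+\gamma/2)^2>0$, and Theorem~\ref{th:global} applies.
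\end{pf}

Without internal damping, \eqref{eq:heavy} always holds and the criterion reads $-T'(\Omega_0)<\sqrt{K(I_P+I_B)}$. The curve $m=\gamma+\gamma^2/3$ already appears in \cite{apkarian}. There it decides the direction in which a real pole crosses the origin, for $\kappa=1$ and no integrator.

\subsection{On light bits}

Theorem~\ref{th:main} is false without a condition such as \eqref{eq:heavy}. For $0<\gamma\le1$ it holds when $m>4\gamma/3$, and the next result shows that it fails when $m\le\gamma/4$.

\begin{prop}\label{prop:light}
Let $\gamma\le1$ and $0<m\le\gamma/4$. There is $a'<a_*$ such that, for $a>a'$, the equilibrium is unstable for all admissible gains.
\end{prop}

\begin{pf}
Otherwise, by Theorem~\ref{th:unstable} and Lemma~\ref{lem:inst}, there is a sequence $a\uparrow a_*$ with admissible gains for which $\Delta$ has no zero in $\re s>0$. Then $\Delta_1,\Delta_2\ge0$ by Lemma~\ref{lem:sign}. Identity \eqref{eq:key} forces $k\to0$ and then $\Delta_1,\Delta_2\to0$. By \eqref{eq:coef}, $\kappa\to\kappa_*$. At the limit $(a,\kappa,k)=(a_*,\kappa_*,0)$, the expansions above give
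\[
\Delta(s)=\Big(mA_*-\frac\gamma3\Big(1+\frac m2-\frac{\gamma^2}{15}\Big)\Big)s^3+O(s^4).
\]
The coefficient is negative, because $A_*\le1+m/2$, $m\le\gamma/4$ and $\gamma\le1$. So the limit function is negative for small $s>0$ and positive for large $s$. This sign change persists far along the sequence, which is a contradiction.
\end{pf}

\section{Example}\label{sec:example}

\subsection{Critical speed of the benchmark}

In SI units, the data of \cite{bgs} give $K=471.8$, $I_P=190.4$, $I_B=89$, $\gamma_t=0.27$, $\tilde g=2.1\cdot10^{-3}$, $c_b=0.03$, $\gamma_b=0.9$, $T_{max}=12116$ and $T_{min}=7572.5$. Then $c\approx1.574$, $m\approx0.467$ and $\gamma\approx0.172$. Condition \eqref{eq:heavy} holds, since $\gamma+\gamma^2/3\approx0.181$. We obtain
\[
\kappa_*\approx1.125,\qquad a_*\approx1.296,\qquad Ka_*/c\approx388.5\ \text{N.m.s/rad},\qquad\Omega_*\approx2.6\ \text{rad/s}.
\]

A criterion that uses only a sector containing the friction graph cannot approach this value. It would also certify the linear law given by the chord of $T$ between $0^+$ and $\Omega_0$. By the proof of Theorem~\ref{th:unstable}, this requires $(T_{max}-T(\Omega_0))/\Omega_0<Ka_*/c$, and hence $\Omega_0>11.6$ rad/s.

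\subsection{Choice of the gains}

At $\Omega_0=5$ rad/s and $k_p=10^{-3}$, the bounds reported in \cite{bgs} range from $25$ to $43$. At this speed $a\approx0.15$. By Theorem~\ref{th:main}, the gain $k_p=1/c-\tilde g\approx0.63$ and any small enough $k_i>0$ give GES, so the bound is zero. A PI controller therefore does remove stick-slip in this model.

This does not conflict with the simulations of \cite{bgs}, where the design is restricted to $k_p\le\tilde g$ for robustness to small actuator delays. The gain above lies outside that range, and our results concern the delay-free loop \eqref{eq:plant}. Only the sum $\tilde g+k_p$ matters, so the same damping could also be supplied mechanically.

\section{Conclusion}

The PI-controlled drilling pipe is practically stable for all positive gains, with a bound proportional to $T_{max}-T_{min}$. Under \eqref{eq:heavy}, local and global stabilization are possible at exactly the same speeds, namely $\Omega_0>\Omega_*$. Two questions are left open. The first is the threshold when \eqref{eq:heavy} fails, which by Proposition~\ref{prop:light} is not always $\Omega_*$. The second is the largest integral gain that preserves global stability, since we have not evaluated the constant $k_0$.

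\appendices

\section{Proof of Lemma~\ref{lem:wp}}\label{app:wp}

Let $\mathcal A$ be the operator with domain $\mathcal D$ defined by \eqref{eq:sys} with $p=0$. Put $\chi_\pm=u\pm\sigma$ and, for $\Lambda>0$, use the equivalent Hilbert norm whose square is
\[
\int_0^1\big(e^{-\Lambda x}\chi_+^2+e^{\Lambda(x-1)}\chi_-^2\big)dx+v^2+\eta^2 .
\]
Since $\partial_t\chi_\pm=\pm\partial_x\chi_\pm-\gamma u$, integration by parts gives
\[
2\langle\mathcal A\xi,\xi\rangle\le e^{-\Lambda}\big(\chi_+(1)^2+\chi_-(0)^2\big)-\chi_+(0)^2-\chi_-(1)^2-\frac2mv\sigma(1)+2k\eta u(0)+C_\Lambda|\xi|^2 .
\]
The boundary conditions read $(1+\kappa)u(0)=\chi_+(0)-\eta$ and $\sigma(1)=v-\chi_-(1)$. All boundary values are thus linear combinations of $\chi_+(0)$, $\chi_-(1)$, $v$ and $\eta$. For large $\Lambda$, Young's inequality shows that $C-\mathcal A$ is monotone for some $C$.

For $s>C$, the equation $(s-\mathcal A)\xi=\xi'$ is a linear two-point boundary value problem with trivial kernel, so it is solvable. Hence $C-\mathcal A$ is maximal monotone.

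The map $f$ is the sum of $(T_{max}/K)\Sign(v+v_s)$ and a globally Lipschitz function. The first part, acting on the coordinate $v$, defines a maximal monotone operator on the whole space. The lemma now follows from two standard facts \cite[Ch.~II and~III]{brezis}. First, the sum of two maximal monotone operators is maximal monotone if one of them is everywhere defined. Second, if $\mathcal M$ is a globally Lipschitz perturbation of a maximal monotone operator, then $\dot\xi+\mathcal M\xi\ni0$ has a unique locally Lipschitz solution from each point of the domain. This solution stays in the domain, and \eqref{eq:lip} holds. A similar argument is used for monotone friction in \cite{berger}.

\section{Proof of Lemma~\ref{lem:sign}}\label{app:sign}

The four functions $\lambda\pm P$ and $\lambda\pm B$ are meromorphic at infinity. None vanishes identically, because the polynomials $\lambda^2-P^2$ and $\lambda^2-B^2$ are nonzero. Each is therefore comparable in modulus to a power of $|s|$. By \eqref{eq:exp}, $\Delta$ is of exponential type, its large zeros satisfy $\re s_n=O(\ln|s_n|)$, and $\ln|\Delta(\alpha\pm x)|=x+O(\ln x)$ as $x\to+\infty$.

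Let $\tau_n=1/(\alpha-s_n)$, so that $\re\tau_n\ge0$. There are $O(R)$ zeros in $|s|\le R$. Hence $\sum\re\tau_n<\infty$, and $|\im\tau_n|\ge|\tau_n|/2$ for all but finitely many $n$. Hadamard's factorization theorem \cite[Ch.~2]{boas} gives
\[
\Delta(\alpha+z)=\Delta(\alpha)e^{\beta z}\prod_n(1+\tau_nz)e^{-\tau_nz},\qquad\beta=\frac{\Delta'(\alpha)}{\Delta(\alpha)}\in\R .
\]
For large $x>0$ it follows that
\[
\frac1x\ln\left|\frac{\Delta(\alpha+x)}{\Delta(\alpha-x)}\right|=2\beta-2\sum_n\re\tau_n+\sum_n\frac1x\ln\left|\frac{1+\tau_nx}{1-\tau_nx}\right| .
\]
As $x\to\infty$, the left side and each term of the last sum tend to zero. That term lies between $0$ and $2\re\tau_n/|1-\tau_nx|^2$, which is at most $8\re\tau_n$ when $|\im\tau_n|\ge|\tau_n|/2$. Dominated convergence gives $\beta=\sum\re\tau_n\ge0$. Finally,
\[
\frac{\Delta''(\alpha)}{\Delta(\alpha)}=\beta^2-\sum_n\re(\tau_n^2)\ge\Big(\sum_n\re\tau_n\Big)^2-\sum_n(\re\tau_n)^2\ge0 .
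\]

\end{document}
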